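\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\bs{\Sigma}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Unavoidable Perturbations: The Optimal Restricted\\
Isometry Constant in Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian matrix with $n$ columns and $O(\delta^{-2}K\log(2n/K))$
rows preserves the squared norms of all $K$-sparse vectors to within
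$1\pm\delta$. The known lower bounds account for the factors
$\delta^{-2}$ and $\log(2n/K)$ only separately. We prove that their
product is necessary for every matrix with at most $n/2$ rows, provided
$K\ge\log(1/\delta)$. A proviso of this order cannot be avoided. When
$n$ is polynomial in the number of rows, we determine the optimal
restricted isometry constant, up to constant factors, for every $K\ge2$.
The proof bounds the restricted norm of any perturbation that halves the
rank of the identity. A second perturbation argument applies to
arbitrary decoders. It shows that a logarithmic factor is necessary in
the Kolmogorov width of the $\ell_p$ ball in $\ell_\infty$ for $1<p<2$,
although it does not determine the power of that logarithm.
\end{abstract}

%=================================================================
\section{Introduction}
%=================================================================
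In compressed sensing (CS), a signal $\bs{x}\in\C^n$ with at most $K$
significant entries is reconstructed from
\begin{equation*}
\bs{b}=\bs{Ax},
\end{equation*}
where $\bs{A}\in\C^{m\times n}$ has few rows. The quality of $\bs{A}$ is
usually measured by its \emph{restricted isometry constant} (RIC)
$\delta_K$ \cite{CT}, the least number for which
\begin{equation}\label{eq:RIP}
(1-\delta_K)\norm{\bs{x}}_2^2\le\norm{\bs{Ax}}_2^2
\le(1+\delta_K)\norm{\bs{x}}_2^2
\end{equation}
for all $K$-sparse $\bs{x}$. Random matrices reach $\delta_K\le\delta$
with
\begin{equation}\label{eq:Gauss}
m=O\big(\delta^{-2}K\log(2n/K)\big)
\end{equation}
rows. This count is often called optimal, but to our knowledge no
matching lower bound has been proved for small $\delta$. The question is
a real one: for very small $K$, algebraic matrices do beat
(\ref{eq:Gauss}).

We answer it in terms resembling those of Herman and Strohmer \cite{HS}. They
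studied recovery when the decoder's matrix differs from the encoder's by
a perturbation $\bs{E}$. They treated $\bs{Ex}$ as \emph{multiplicative
noise}, and controlled it through the spectral norms of small
submatrices of $\bs{E}$. Their concern was how much perturbation can be
tolerated. Ours is how much is \emph{forced} by compression. Write
\begin{equation}\label{eq:pert}
\bs{A}^*\bs{A}=\bs{I}+\bs{E}.
\end{equation}
Then $\bs{A}^*\bs{b}=\bs{x}+\bs{Ex}$, and $\delta_K$ is a restricted norm
of $\bs{E}$. We show that a small restricted norm confines the entries of
$\bs{E}$ too tightly for $\bs{I}+\bs{E}$ to have low rank.

A similar noise term appears in the proof of our second result, which concerns all
decoders. There we synthesize a sparse signal's measurements using one
Gram matrix while a perturbed one is in effect, and we bound the
resulting noise by the relative size of the perturbation.

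Section~\ref{sect:results} reviews earlier work and states the theorems,
which are proved in Section~\ref{sect:proofs}.
Section~\ref{sect:widths} applies them to a classical problem on widths,
and Section~\ref{sect:concl} lists what remains open. The Appendix treats
arbitrary decoders when $n$ is very large.

\subsection{Assumptions and Notation}
Vectors and matrices are set in boldface, logarithms are natural, and
$[n]=\{1,\dots,n\}$. The letters $c,C$ denote positive absolute constants
which may change from line to line. The coordinate vectors are
$\bs{e}_j$, the columns of $\bs{A}$ are $\bs{a}_j$, and $\bs{x}_K$ is a
best $K$-term approximation of $\bs{x}$. For matrices,
$\norm{\cdot}_2$ and $\norm{\cdot}_F$ are the spectral and Frobenius
norms.

For a square matrix $\bs{E}$, let $\norm{\bs{E}}^{(K)}$ be the largest
spectral norm of a $K\times K$ principal submatrix. This is a two-sided
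form of the restricted norm in \cite{HS}. In (\ref{eq:pert}) we have
$\delta_K=\norm{\bs{E}}^{(K)}$.

For real $\bs{A}$ with $m<n$, the \emph{null space constant} is
\begin{equation*}
\gamma_K=\max\Big\{\frac{\norm{\bs{z}_T}_1}{\norm{\bs{z}}_1}\;:\;
\bs{Az}=\bs{0},\ \bs{z}\ne\bs{0},\ |T|\le K\Big\},
\end{equation*}
where $\bs{z}_T$ agrees with $\bs{z}$ on $T$ and vanishes elsewhere.

%=================================================================
\section{CS Lower Bound Analysis}\label{sect:results}
%=================================================================
\subsection{Previous Work}
Two constructions serve as benchmarks. Normalized Gaussian matrices
satisfy $\delta_K\le\delta$ with positive probability once
$m\ge C\delta^{-2}K\log(2n/K)$ \cite[Ch.~9]{FR}. For a prime $P$ and an
integer $1\le d<P$, DeVore \cite{DeVore} gives a $P^2\times P^{d+1}$
matrix with unit columns whose pairwise inner products lie in $[0,d/P]$.
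Hence, when $n\le m^B$, there is an $m\times n$ matrix with
\begin{equation}\label{eq:DeVore}
\delta_K\le C_BK/\sqrt m\quad\text{for all }K,\qquad
\gamma_1\le C_B/\sqrt m ,
\end{equation}
where $C_B$ depends only on $B$.

In the other direction, suppose $K\ge2$, $n\ge Cm$ and
$\delta_K\le\delta\le c$. Then
\begin{equation}\label{eq:old}
m\ge cK\log(2n/K),\qquad m\ge \frac{cK}{\delta^{2}},\qquad
m\ge\frac{c\log n}{\delta^2\log(1/\delta)} .
\end{equation}
The first bound comes from Gelfand widths \cite{GG},
\cite[Cor.~10.8]{FR}, and the second from a trace computation
\cite[Thm.~6.8]{FR}. The third is Alon's theorem on perturbed identity
matrices \cite{Alon}. The corresponding problem for the
Johnson--Lindenstrauss lemma has been solved \cite{LN,Jain}. However, the
lower bound there uses specially built point sets, and transferring it
through \cite{KW} yields only the second bound in (\ref{eq:old}).

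There is a parallel gap for decoders which output $\bs{z^\star}$ with
\begin{equation}\label{eq:l1l1}
\norm{\bs{z^\star}-\bs{x}}_1\le(1+\eps)\norm{\bs{x}-\bs{x}_K}_1
\qquad\text{for all }\bs{x}\in\R^n .
\end{equation}
Here $O(\eps^{-2}K\log(2n/K))$ rows suffice \cite{IR}. Nelson, Nguyen and
Woodruff \cite{NNW} showed that
$\Omega(K/\eps^2+K\log(\eps n/K)/\eps)$ are needed.

\subsection{Perturbations $\bs{E}$ which reduce the rank}
Our first theorem requires no symmetry of $\bs{E}$.

\begin{thm}[Restricted norm of a rank-reducing perturbation]
\label{thm:norm}
Let $2\le K\le n$, and let $\bs{E}\in\C^{n\times n}$ satisfy
$\rank(\bs{I}+\bs{E})\le m$. Let $1\le r\le m$ be an integer with
\begin{equation}\label{eq:adm}
\binom{m+r-1}{r}\le\frac n2 .
\end{equation}
Then
\begin{equation}\label{eq:main}
\norm{\bs{E}}^{(K)}\ \ge\ \frac1{240}\,
\min\bigg\{1,\ K\sqrt{\frac rm},\ \sqrt{\frac{K\log(2n/K)}{m}}\bigg\}.
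\end{equation}
\end{thm}

\begin{rem}
The theorem applies to $\bs{E}=\bs{\hat A}^*\bs{A}-\bs{I}$ for any two
$m\times n$ matrices. Thus a deliberate mismatch between encoder and
decoder cannot evade (\ref{eq:main}).
\end{rem}

\begin{thm}[Optimal restricted isometries]\label{thm:RIP}
Let $2\le K\le n$.
\begin{enumerate}
\item[(a)] If $0<\delta<1/240$ and $K\ge\log(1/\delta)$, then every
$\bs{A}\in\C^{m\times n}$ with $\delta_K\le\delta$ has
\begin{equation*}
m\ \ge\ \min\big\{n/2,\ 10^{-6}\,\delta^{-2}K\log(2n/K)\big\}.
\end{equation*}
The least possible number of rows is therefore
$\Theta(\min\{n,\ \delta^{-2}K\log(2n/K)\})$.
\item[(b)] If $2m\le n\le m^B$ then, with constants depending only on $B$,
\begin{equation*}
\min_{\bs{A}\in\C^{m\times n}}\delta_K\ \asymp\
\min\bigg\{1,\ \frac K{\sqrt m},\ \sqrt{\frac{K\log(2n/K)}m}\bigg\}.
\end{equation*}
\end{enumerate}
Both statements also hold for real matrices.
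\end{thm}

\begin{rem}
The threshold $\log(1/\delta)$ in (a) has the right order. Take
$n=\lceil\delta^{-4}\rceil$ and $K=o(\log(1/\delta))$. By
(\ref{eq:DeVore}), $O(K^2/\delta^2)$ rows suffice, which is of smaller
order than (\ref{eq:Gauss}).
\end{rem}

For an example, let $n=m^2$ and $\log m\le K\le\sqrt m$. The bounds
(\ref{eq:old}) leave open whether $\delta_K=O(\sqrt{K/m})$ is possible.
Part (b) shows that the optimum is $\sqrt{K\log(m)/m}$, so Gaussian
matrices cannot be improved. For $K\le\log m$ the optimum is
$K/\sqrt m$, and DeVore's matrices attain it.

\subsection{Arbitrary decoders}
If any decoder achieves (\ref{eq:l1l1}), then
\begin{equation}\label{eq:nsp}
\gamma_K\le\eps/(1+\eps).
\end{equation}
The argument is standard. If $\bs{Az}=\bs{0}$ and $|T|\le K$, then
$\bs{z}_T$ and $-\bs{z}_{T^c}$ have the same measurements. The first is
decoded exactly, so (\ref{eq:l1l1}) applied to the second gives
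$\norm{\bs{z}}_1\le(1+\eps)\norm{\bs{z}_{T^c}}_1$.

A small $\gamma_K$ does not imply a small $\delta_K$, so a separate lower
bound is needed.

\begin{thm}[Null space constant]\label{thm:nsp}
There are absolute constants $c,C_0>0$ such that the following holds. Let
$\bs{A}\in\R^{m\times n}$ with $n\ge C_0m$, let $1\le K\le n$, and put
$L=\log(n/m)$. Then
\begin{equation*}
\gamma_K\ \ge\ c\,\min\bigg\{1,\ \frac K{\sqrt m},\
\Big(\frac L{\log L}\Big)^{1/4}\sqrt{\frac Km}\bigg\}.
\end{equation*}
\end{thm}

\begin{rem}
In the example above, the bound of \cite{NNW} gives only
$\gamma_K\ge c\sqrt{K/m}$, and Theorem~\ref{thm:nsp} gains a power of
$\log m$. Unlike Theorem~\ref{thm:RIP}, it does not meet the known upper
bound, which is $C\sqrt{KL/m}$.
\end{rem}

%=================================================================
\section{Proofs}\label{sect:proofs}
%=================================================================
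\subsection{Proof of Theorem~\ref{thm:norm}}
Put $\delta=\norm{\bs{E}}^{(K)}$, $k=\lfloor K/2\rfloor\ge K/3$ and
$\lambda=\log(n/k)\ge\log(2n/K)$. Condition (\ref{eq:adm}) forces
$m<n$, so $\delta>0$. We may assume $\delta\le1/4$.

A submatrix of $\bs{E}$ with at most $k$ rows and $k$ columns lies inside
a $K\times K$ principal submatrix, so its norm is at most $\delta$. Call
an entry \emph{large} if its modulus exceeds $\delta/\sqrt k$. Each row
then has fewer than $k$ large entries, and their squared moduli sum to at
most $\delta^2$.

Choose $(i,j)\in[n]^2$ uniformly. Let $X=|E_{ij}|$ if this entry is not
large, and $X=0$ otherwise. We bound the $2r$th moment of $X$ from both
sides. The upper bound uses the counting argument of K\H{o}v\'ari, S\'os
and Tur\'an \cite{KST}.

\begin{lem}[Entries of a perturbation]\label{lem:upper}
$(\Ex X^{2r})^{1/2r}\le 2\delta/k+6\delta\sqrt{r/(k\lambda)}$.
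\end{lem}

\begin{proof}
Fix $s\in[k]$ and a fourth root of unity $\omega$. Mark the positions
where $\mathrm{Re}(\omega E_{ij})>\delta/\sqrt{sk}$. No $s\times k$
submatrix is entirely marked, since testing it on constant vectors would
give a norm above $\delta$. So if column $j$ has $d_j$ marks,
\begin{equation*}
\sum_{j=1}^n\binom{d_j}{s}\le(k-1)\binom ns .
\end{equation*}
We have $\binom ds/\binom ns\ge((d-s)_+/n)^s$. By convexity, the fraction
of marked positions is at most $(k/n)^{1/s}+s/n\le2e^{-\lambda/s}$.
Summing over the four values of $\omega$ gives
\begin{equation*}
\Prob(X>t_s)\le8e^{-\lambda/s},\qquad t_s:=\delta\sqrt{2/(sk)} .
\end{equation*}
If $t_{s+1}\le t<t_s$ with $s<k$, then
$1/(s+1)\ge1/(2s)\ge kt^2/(4\delta^2)$. Since also $X\le t_1$,
\begin{equation*}
\Prob(X>t)\le8\exp\big(-k\lambda t^2/(4\delta^2)\big)
\qquad\text{for all }t\ge t_k .
\end{equation*}
Integration yields
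$\Ex X^{2r}\le t_k^{2r}+8\,r!\,(4\delta^2/(k\lambda))^r$. Now take roots,
using $t_k=\sqrt2\,\delta/k$ and $r!\le r^r$.
\end{proof}

The lower bound is the entrywise-power argument of Welch \cite{Welch} and
Alon \cite{Alon}.

\begin{lem}[Cost of low rank]\label{lem:lower}
$(\Ex X^{2r})^{1/2r}\ge\frac1{10}\sqrt{r/m}$.
\end{lem}

\begin{proof}
Divide each row of $\bs{I}+\bs{E}$ by its diagonal entry, whose modulus
is at least $1/2$. Then raise every entry to the power $r$. The resulting
matrix $\bs{M}$ has unit diagonal and rank at most
$N_r=\binom{m+r-1}r$, the number of monomials of degree $r$ in $m$
variables. In each row, the large off-diagonal entries contribute at most
$(4\delta^2)^r\le1/4$ to $\norm{\bs{M}}_F^2$. Thus
$|\tr\bs{M}|^2\le\rank(\bs{M})\norm{\bs{M}}_F^2$ gives
\begin{equation*}
\frac{n^2}{N_r}\le n+\frac n4+n^2\,\Ex(2X)^{2r}.
\end{equation*}
By (\ref{eq:adm}) we have $n\le n^2/(2N_r)$, and so
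$\Ex(2X)^{2r}\ge1/(4N_r)$. Finally $N_r\le(2em/r)^r$ because $r\le m$,
and $4\sqrt{2e}<10$.
\end{proof}

The two lemmas give
$\delta\ge\frac1{80}\min\{k\sqrt{r/m},\sqrt{k\lambda/m}\}$, which implies
(\ref{eq:main}). \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:RIP}}
The upper bounds come from Gaussian matrices, (\ref{eq:DeVore}), the
identity matrix and the zero matrix. All of these are real. The lower
bound in (b) is Theorem~\ref{thm:norm} with $r=1$, applied to
(\ref{eq:pert}).

For (a), put $\ell=\log(2n/K)$ and note that $K\ge6$. We may assume
$m\le n/2$ and $m\le\delta^{-2}K\ell$. Set
\begin{equation*}
r_0=\lceil\ell/(16K)\rceil,\qquad r=\min\{r_0,m\}.
\end{equation*}
We check (\ref{eq:adm}), which is immediate if $r_0=1$. Otherwise
$r_0\le\ell/(8K)$ and $m/r_0\le16K^2/\delta^2$. Using
$\log(1/\delta)\le K$,
\begin{equation*}
\log\binom{m+r-1}{r}\le r_0\log\Big(e\Big(1+\frac m{r_0}\Big)\Big)
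\le r_0\log\frac{17eK^2}{\delta^2}\le4Kr_0\le\frac\ell2\le\log\frac n2 .
\end{equation*}
If $r=m$ then $K\sqrt{r/m}\ge1$. If $r=r_0$ then
$K\sqrt{r/m}\ge\frac14\sqrt{K\ell/m}$. Since $\delta<1/240$,
Theorem~\ref{thm:norm} gives $\delta\ge\frac1{960}\sqrt{K\ell/m}$ in both
cases, and $960^2<10^6$. \hfill$\blacksquare$

\subsection{Bounding the perturbed Gram matrix}
We now prepare for Theorem~\ref{thm:nsp}. We will reweight the signed
columns of $\bs{A}$ so that their average imitates the measurements of a
sparse signal. Reweighting perturbs the Gram matrix, so we first find
weights at which this perturbation is small.

Replacing the row space by a larger one cannot increase $\gamma_K$, so
assume $\rank\bs{A}=m$. Write $\gamma=\gamma_K$ and assume
$\gamma\le1/20$. Then $K\le m$, since any $m+1$ columns are dependent. By
the choice of $C_0$, we may take $L$ larger than any given absolute
constant. Set
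\begin{equation}\label{eq:param}
H=\min\Big\{K,\sqrt{L/\log L}\Big\},\quad \kappa=\sqrt{H/K},\quad
\beta=\frac{4\log L}L,\quad\tau=\frac1L,\quad\zeta=e^{-L/2}.
\end{equation}
Then $1\le H\le m$, $\beta H^2\le4$ and $28\beta H\le1$. Our goal is
$\gamma\ge c\sqrt{KH/m}$.

Let $\Omega=[n]\times\{\pm1\}$, with uniform distribution $u$, and attach
the vector $\bs{a}=\pm\bs{a}_j$ to the point $(j,\pm1)$. For a
distribution $\mu$ on $\Omega$, let $\mu(j)$ be the total mass of the two
points with index $j$, and put
\begin{equation*}
\bs{v}(\mu)=\Ex_\mu\bs{a},\qquad\Sig(\mu)=\Ex_\mu\bs{aa}^T .
\end{equation*}
Relative entropy is denoted by $D(\cdot\Vert\cdot)$.

\begin{lem}[Stable weights]\label{lem:stable}
After multiplying $\bs{A}$ on the left by an invertible matrix, there is
a distribution $w$ on $\Omega$, of full support, with
\begin{equation}\label{eq:white}
\Sig(w)+\tau\Sig(u)=\bs{I},\qquad\max_jw(j)\le\zeta/m .
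\end{equation}
Moreover, for every distribution $\mu$ on $\Omega$, the perturbation
$\bs{\Delta}(\mu):=(\Sig(\mu)+\tau\Sig(u))^{1/2}-\bs{I}$ obeys
\begin{equation}\label{eq:stable}
\norm{\bs{\Delta}(\mu)}_F^2\le\beta m\,D(\mu\Vert w).
\end{equation}
\end{lem}

\begin{proof}
Let $w$ minimize the continuous function
\begin{equation*}
\Psi(\mu)=\frac1{\beta m}\log\det\big(\Sig(\mu)+\tau\Sig(u)\big)
+D(\mu\Vert u).
\end{equation*}
It has full support, because the first term is smooth and $t\log t$ has
slope $-\infty$ at $0$. A change of basis in $\R^m$ shifts $\Psi$ by a
constant, so we may arrange the identity in (\ref{eq:white}). The
first-order condition says that, for some constant $\Lambda$,
\begin{equation}\label{eq:first}
\log\frac wu=\Lambda-\frac{\norm{\bs{a}}_2^2}{\beta m}
\qquad\text{on }\Omega .
\end{equation}
From $\Psi(w)\le\Psi(u)$ we get $D(w\Vert u)\le\beta^{-1}\log(1+1/\tau)$.
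Average (\ref{eq:first}) under $w$ and use $\tr\Sig(w)\le m$. This gives
$\Lambda\le\beta^{-1}(1+\log(1+L))\le L/2$. Hence
$w(j)\le e^{L/2}/n=\zeta/m$.

Now let $\bs{S}=\Sig(\mu)+\tau\Sig(u)$. By (\ref{eq:first}),
\begin{equation*}
D(\mu\Vert u)-D(w\Vert u)=D(\mu\Vert w)-\frac{\tr(\bs{S}-\bs{I})}{\beta m}.
\end{equation*}
So $\Psi(\mu)\ge\Psi(w)$ reads
$\tr(\bs{S}-\bs{I})-\log\det\bs{S}\le\beta mD(\mu\Vert w)$. Apply
$t-1-\log t\ge(\sqrt t-1)^2$ to the eigenvalues of $\bs{S}$.
\end{proof}

The potential $\Psi$ is related to the determinant criterion of optimal
design \cite{KWolf}, although here it is minimized. Spending a little
entropy to regularize a measure is an idea familiar from
\cite{Eldan}.

Since $\bs{v}(\mu)\bs{v}(\mu)^T\preceq\Sig(\mu)\preceq
(\bs{I}+\bs{\Delta}(\mu))^2$, inequality (\ref{eq:stable}) implies
\begin{equation}\label{eq:conseq}
\tr\Sig(\mu)\le2m\big(1+\beta D(\mu\Vert w)\big),\qquad
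\norm{\bs{v}(\mu)}_2^2\le2+2\beta mD(\mu\Vert w).
\end{equation}

Draw indices $i_1,\dots,i_K$ with probabilities $w(j)$ and uniform signs
$\sigma_1,\dots,\sigma_K$, all independently. Put
$\bs{y}_s=\kappa\,\bs{a}_{i_s}/\sqrt m$, so that
\begin{equation}\label{eq:cov}
\Ex\,\bs{y}_s\bs{y}_s^T\preceq(\kappa^2/m)\bs{I}.
\end{equation}
Define functions on $\Omega$ by
\begin{equation*}
g_s=\ip{\bs{y}_s,\bs{a}},\qquad h_s=\big(|g_s|-\tfrac12\big)_+,\qquad
\rho_s=1+\sigma_sg_s+h_s .
\end{equation*}
Note that $\rho_s\ge\frac12$ and $h_s\le\min\{|g_s|,g_s^2/2\}$. For
$T\subseteq[K]$, let $\nu_T$ be the distribution proportional to
$w\prod_{s\in T}\rho_s$. An expectation without a subscript is taken over
the indices and signs.

\begin{lem}[Entropy of the reweighting]\label{lem:entropy}
For every $T\subseteq[K]$ we have $\Ex D(\nu_T\Vert w)\le28H$, and
$\Ex\,\Ex_{\nu_T}g_s^2\le4\kappa^2$ for $s\notin T$.
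\end{lem}

\begin{proof}
For a given $T$, the second bound follows from the first by
(\ref{eq:conseq}), (\ref{eq:cov}) and the independence of $\bs{y}_s$ and
$\nu_T$. We prove the first by induction on $|T|$. It is trivial for
$T=\emptyset$.

Let $\mu$ be a distribution which does not depend on $\sigma_s$. Use
$-\log t\le(1-t)+(1-t)^2$ for $t\ge\frac12$, and $\log t\le t-1$. Averaging
over $\sigma_s$ gives
\begin{equation}\label{eq:two}
\Ex_{\sigma_s}\big[-\log\Ex_\mu\rho_s\big]\le2\,\Ex_\mu g_s^2,\qquad
\Ex_{\sigma_s}\log\Ex_\mu\rho_s^2\le3\,\Ex_\mu g_s^2 .
\end{equation}
Factoring the normalizing constant of $\nu_T$ one index at a time,
\begin{equation*}
D(\nu_T\Vert w)=\sum_{s\in T}\Big(\Ex_{\nu_T}\log\rho_s
-\log\Ex_{\nu_{T\cap[s-1]}}\rho_s\Big).
\end{equation*}
By Jensen's inequality,
$\Ex_{\nu_T}\log\rho_s\le\log\Ex_\mu\rho_s^2-\log\Ex_\mu\rho_s$ with
$\mu=\nu_{T\setminus\{s\}}$. By (\ref{eq:two}) and the induction
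hypothesis, each summand has expectation at most $(3+2+2)\cdot4\kappa^2$.
Finally, $K\kappa^2=H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nsp}}
Write $\nu=\nu_{[K]}$ and $\nu_s=\nu_{[K]\setminus\{s\}}$. Thus $\nu_s$ is
independent of $(i_s,\sigma_s)$. Put $V=K\kappa/\sqrt m=\sqrt{KH/m}$.

\emph{Step 1: an upper bound.}
Let $\bs{x}\in\{-1,0,1\}^n$ be $K$-sparse. By duality, its $\ell_\infty$
distance from the row space of $\bs{A}$ is the maximum of
$\ip{\bs{x},\bs{z}}/\norm{\bs{z}}_1$ over the null space, which is at most
$\gamma$. So we can fix $\bs{f}(\bs{x})\in\R^m$ with
\begin{equation}\label{eq:dual}
\bs{A}^T\bs{f}(\bs{x})=\bs{x}+\bs{\eta}(\bs{x}),\qquad
\norm{\bs{\eta}(\bs{x})}_\infty\le\gamma,\qquad
\bs{f}(-\bs{x})=-\bs{f}(\bs{x}).
\end{equation}
Take $\bs{x}$ to be the entrywise sign of $\sum_s\sigma_s\bs{e}_{i_s}$.
Then $\ip{\bs{f},\bs{v}(\nu)}\le\gamma+\sum_s\nu(i_s)$.

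Since $\frac12\le\rho_s\le1+2|g_s|$, we have
$\nu(i_s)\le2\nu_s(i_s)(1+2\kappa\norm{\bs{a}_{i_s}}_2^2/\sqrt m)$.
Average first over $i_s$, using (\ref{eq:white}). Since
$\Ex\tr\Sig(\nu_s)\le4m$ and $\kappa\sqrt m\ge1$,
\begin{equation}\label{eq:spike}
\Ex\,\nu_s(i_s)\le\frac\zeta m,\qquad
\Ex\,\nu(i_s)\le\frac{2\zeta}m\big(1+8\kappa\sqrt m\big)
\le\frac{18\zeta\kappa}{\sqrt m}.
\end{equation}
Therefore
\begin{equation}\label{eq:up}
\Ex\ip{\bs{f},\bs{v}(\nu)}\le\gamma+18\zeta V .
\end{equation}

\emph{Step 2: differentiating in the signs.}
Fix the indices. For a function $\varphi$ of the signs, let
$\partial_s\varphi=\frac12(\varphi|_{\sigma_s=1}-\varphi|_{\sigma_s=-1})$.
For $0\le t<1$, let $U_t\varphi(\bs{\sigma})=\Ex_{\bs{\xi}}\varphi(\bs{\xi})$,
where the $\xi_s$ are independent signs with means $t\sigma_s$. The
operator $U_t$ multiplies Walsh monomials of degree $d$ by $t^d$. As
$\bs{f}$ is odd, expanding in these monomials and then averaging over the
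indices gives
\begin{equation}\label{eq:id}
\Ex\ip{\bs{f},\bs{v}(\nu)}=\int_0^1\sum_{s=1}^K
\Ex\ip{U_t\partial_s\bs{f},\ \partial_s\bs{v}(\nu)}\,dt .
\end{equation}

Fix $t$, and put $\bs{f}_s=U_t\partial_s\bs{f}$ and
$\bs{\eta}_s=U_t\partial_s\bs{\eta}$. Neither depends on $\sigma_s$. By
(\ref{eq:dual}),
\begin{equation}\label{eq:fs}
\bs{A}^T\bs{f}_s=\theta_s\bs{e}_{i_s}+\bs{\eta}_s,\qquad
\norm{\bs{\eta}_s}_\infty\le\gamma ,
\end{equation}
where $0\le\theta_s\le1$, and $\theta_s=1$ if the index $i_s$ was drawn
only once. As in \cite{IVV}, we use the identity
$U_t\partial_s\varphi=\Ex_{\bs{\xi}}[\varphi(\bs{\xi})(\xi_s-t\sigma_s)]/(1-t^2)$.
The variables $(\xi_s-t\sigma_s)/\sqrt{1-t^2}$ are orthonormal, so
Bessel's inequality gives
\begin{equation}\label{eq:Bessel}
\sum_{s=1}^K\eta_s(j)^2\le\frac{\gamma^2}{1-t^2}
\qquad\text{for every }j\in[n].
\end{equation}

Next we compute $\partial_s\bs{v}(\nu)$. Let $\nu^\pm$ be the values of
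$\nu$ at $\sigma_s=\pm1$, and let $\bar\nu_s=(\nu^++\nu^-)/2$. Put
\begin{equation*}
\alpha_s=1+\Ex_{\nu_s}h_s,\qquad
\chi_s=\Ex_{\nu_s}g_s=\ip{\bs{y}_s,\bs{v}(\nu_s)} .
\end{equation*}
Then $(\alpha_s\pm\chi_s)\nu^\pm=(1+h_s\pm g_s)\nu_s$. It follows that
\begin{equation}\label{eq:dom}
|\chi_s|\le\alpha_s,\qquad \nu_s\le2\alpha_s\bar\nu_s ,
\end{equation}
and, on subtracting the two barycenters, that
$\alpha_s\,\partial_s\bs{v}(\nu)=\Sig(\nu_s)\bs{y}_s-\chi_s\bs{v}(\bar\nu_s)$.
With $\bs{\Delta}_s=\bs{\Delta}(\nu_s)$, this has the form of a signal
plus noise:
\begin{equation}\label{eq:noise}
\alpha_s\,\partial_s\bs{v}(\nu)=\bs{y}_s+\bs{n}_s,\qquad
\bs{n}_s=(2\bs{I}+\bs{\Delta}_s)\bs{\Delta}_s\bs{y}_s
-\tau\Sig(u)\bs{y}_s-\chi_s\bs{v}(\bar\nu_s).
\end{equation}

\emph{Step 3: the signal.}
By (\ref{eq:fs}), $\ip{\bs{f}_s,\bs{y}_s}\ge\kappa(\theta_s-\gamma)/\sqrt m$.
We have $\alpha_s\ge1$, and $\Ex\alpha_s\le1+2\kappa^2\le3$ by
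Lemma~\ref{lem:entropy}. So $\Ex\alpha_s^{-1}\ge1/3$. The index $i_s$ is
repeated with probability at most $K\zeta/m\le\zeta$. Hence
\begin{equation}\label{eq:signal}
\sum_s\Ex\frac{\ip{\bs{f}_s,\bs{y}_s}}{\alpha_s}
\ge V\Big(\frac13-\zeta-\gamma\Big)\ge\frac V4 .
\end{equation}

\emph{Step 4: the multiplicative noise.}
Define nonnegative $P_s,Q_s$ by
\begin{align*}
P_s^2&=\nu_s(i_s)+w(i_s)+u(i_s)
+\sum_j\big(\bar\nu_s(j)+w(j)+u(j)\big)\eta_s(j)^2,\\
Q_s^2&=\norm{\bs{\Delta}_s\bs{y}_s}_2^2+\tau\norm{\bs{y}_s}_2^2+\chi_s^2 .
\end{align*}
For any distribution $\mu$, (\ref{eq:fs}) gives
\begin{equation}\label{eq:quad}
\bs{f}_s^T\Sig(\mu)\bs{f}_s\le2\mu(i_s)+2\sum_j\mu(j)\eta_s(j)^2 .
\end{equation}
We bound the three terms of $\bs{n}_s$ in turn.
\begin{itemize}
\item We have
$\norm{(\bs{I}+\bs{\Delta}_s)\bs{f}_s}_2^2=\bs{f}_s^T(\Sig(\nu_s)+\tau\Sig(u))\bs{f}_s$
and $\norm{\bs{f}_s}_2^2=\bs{f}_s^T(\Sig(w)+\tau\Sig(u))\bs{f}_s$. By
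(\ref{eq:dom}) and (\ref{eq:quad}),
$\norm{(2\bs{I}+\bs{\Delta}_s)\bs{f}_s}_2\le C\alpha_sP_s$.
\item Since $\tau\Sig(u)\preceq\bs{I}$, Cauchy--Schwarz and
(\ref{eq:quad}) give
$\tau|\bs{f}_s^T\Sig(u)\bs{y}_s|\le CP_s\sqrt\tau\norm{\bs{y}_s}_2$.
\item By (\ref{eq:fs}),
$|\ip{\bs{f}_s,\bs{v}(\bar\nu_s)}|\le\bar\nu_s(i_s)+P_s$.
\end{itemize}
As $|\chi_s|\le\alpha_s$, these combine to give
\begin{equation*}
|\ip{\bs{f}_s,\bs{n}_s}|/\alpha_s\le CP_sQ_s+\bar\nu_s(i_s).
\end{equation*}
Because $\bs{\eta}_s$ does not depend on $\sigma_s$, we may replace
$\bar\nu_s$ by $\nu$ in $\Ex P_s^2$. Then (\ref{eq:spike}) and
(\ref{eq:Bessel}) yield
\begin{equation*}
\sum_s\Ex P_s^2\le\frac{3\zeta K}m+\frac{3\gamma^2}{1-t^2}.
\end{equation*}
The vector $\bs{y}_s$ is independent of $\bs{\Delta}_s$ and
$\bs{v}(\nu_s)$. By (\ref{eq:stable}), (\ref{eq:conseq}), (\ref{eq:cov})
and Lemma~\ref{lem:entropy},
\begin{equation}\label{eq:Q}
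\sum_s\Ex Q_s^2\le\frac Hm\big(28\beta mH+\tau m+2+56\beta mH\big)
=84\beta H^2+\tau H+\frac{2H}m\le C .
\end{equation}
Cauchy--Schwarz, (\ref{eq:spike}) and $\sqrt{K/m}\le V$ now give
\begin{equation}\label{eq:total}
\sum_s\Ex\frac{|\ip{\bs{f}_s,\bs{n}_s}|}{\alpha_s}
\le C\sqrt\zeta\,V+\frac{C\gamma}{\sqrt{1-t^2}} .
\end{equation}

\emph{Step 5: conclusion.}
Insert (\ref{eq:noise}), (\ref{eq:signal}) and (\ref{eq:total}) into
(\ref{eq:id}), integrate in $t$, and compare with (\ref{eq:up}). The
result is $V/4\le C\gamma+C\sqrt\zeta\,V$. For large $L$ the last term is
at most $V/8$, so $\gamma\ge cV$. \hfill$\blacksquare$

%=================================================================
\section{Classical Width Analysis}\label{sect:widths}
%=================================================================
Let $1/p+1/q=1$, and let $B_p^n$ be the unit ball of real $\ell_p^n$. The
Kolmogorov width $d_m(B_p^n,\ell_\infty^n)$ is the least worst-case
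$\ell_\infty$ error in approximating $B_p^n$ by a subspace of dimension
$m$. By duality,
\begin{equation*}
d_m(B_p^n,\ell_\infty^n)=\inf_{\bs{A}\in\R^{m\times n}}\
\max_{\bs{Az}=\bs{0},\ \bs{z}\ne\bs{0}}
\frac{\norm{\bs{z}}_q}{\norm{\bs{z}}_1}.
\end{equation*}
The work of Kashin, Gluskin and Garnaev \cite{Kashin,Gluskin,GG} gives
the orders of the Kolmogorov widths of all $\ell_p$ balls in all
$\ell_s$ norms, except when $p<2$ and $s=\infty$; see \cite{Vybiral}.

Consider the range $C_0m\le n\le m^B$, and recall that $L=\log(n/m)$. At
$p=2$ the width has order $\min\{1,\sqrt{L/m}\}$ \cite{GG}. At $p=1$ it
has order $m^{-1/2}$, with no logarithm. For fixed $1<p<2$, the earlier
lower bounds known to us have order $m^{-1/2}$ in this range. They leave
open whether any logarithmic factor is needed.

\begin{cor}\label{cor:width}
Let $1<p<2$ and $C_0m\le n\le e^m$. Then
\begin{equation*}
d_m(B_p^n,\ell_\infty^n)\ \ge\ \frac c{\sqrt m}
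\Big(\frac L{\log L}\Big)^{1/(2q)} .
\end{equation*}
\end{cor}

\begin{proof}
Take $K=\lfloor\sqrt{L/\log L}\rfloor\le\sqrt m$. Theorem~\ref{thm:nsp}
gives a nonzero null vector $\bs{z}$ and a set $T$ with $|T|\le K$ and
$\norm{\bs{z}_T}_1\ge cK\norm{\bs{z}}_1/\sqrt m$. By H\"older's
inequality, $\norm{\bs{z}}_q\ge K^{1/q-1}\norm{\bs{z}_T}_1$.
\end{proof}

\subsection{Comparison with the upper bound}
Stack two matrices with $\lfloor m/2\rfloor$ rows each, one from
(\ref{eq:DeVore}) and one which is optimal for $p=2$. The inequality
$\norm{\bs{z}}_q\le\norm{\bs{z}}_\infty^{1-2/q}\norm{\bs{z}}_2^{2/q}$
gives the usual interpolated upper bound. Thus, for
$C_0m\le n\le\min\{m^B,e^m\}$,
\begin{equation*}
c\,\Big(\frac L{\log L}\Big)^{1/(2q)}
\ \le\ \sqrt m\;d_m(B_p^n,\ell_\infty^n)\ \le\ C_B\,L^{1/q}.
\end{equation*}
A positive power of the logarithm is therefore present for every
$1<p<2$, and only the endpoint $p=1$ is free of it.

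%=================================================================
\section{Conclusion}\label{sect:concl}
%=================================================================
Viewing $\bs{A}^*\bs{A}$ as a perturbed identity, we showed that the
Gaussian row count $\delta^{-2}K\log(2n/K)$, capped at $n$, is optimal
whenever $K\ge\log(1/\delta)$. For polynomially many columns we found the
optimal RIC at every sparsity $K\ge2$. Algebraic matrices are optimal
below $K\approx\log n$, and random matrices are optimal above it.

Two questions remain. The first is the optimal RIC when $K$ is much
smaller than $\log(1/\delta)$ and $n$ is superpolynomial. For $K=2$ this
is the long-standing gap between Alon's bound and random spherical codes.
The second is the correct power of $L$ in Theorem~\ref{thm:nsp} and
Corollary~\ref{cor:width}. Our method obtains about half of the exponent
in the upper bounds, because the noise estimate (\ref{eq:Q}) is quadratic
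in $H$.

%=================================================================
\appendix[Arbitrary decoders when $n$ is very large]
%=================================================================
When $\log(n/K)$ is much larger than $\log(1/\eps)$, a product form of
Alon's argument \cite{Alon} complements Theorem~\ref{thm:nsp}. It comes
within a factor $\log(1/\eps)$ of the upper bound of \cite{IR}.

\begin{prop}
Let $0<\eps\le1/4$ and $N=\lfloor n/K\rfloor\ge\eps^{-2}$. If some
decoder achieves (\ref{eq:l1l1}) with $\bs{A}\in\R^{m\times n}$, then
\begin{equation*}
m\ \ge\ \frac{K\log N}{36\,\eps^2\log(1/\eps)} .
\end{equation*}
\end{prop}

\begin{proof}
The right-hand side is less than $n/\eps^2$, but it must also be compared
with $n$. Precisely, we prove the bound for $m<n$ and for $m\ge n$ at the
same time, by reading $\gamma_K=0$ when the null space is trivial. The
duality statement (\ref{eq:dual}) holds in either case.

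Fix $K$ disjoint blocks of $N$ indices. For a set
$T=\{j_1,\dots,j_K\}$ with one index in each block, let $\bs{f}_T$ be
given by (\ref{eq:dual}) for the indicator vector of $T$. Put
$r=\lfloor\log N/(2\log(1/\eps))\rfloor\ge1$, so that $N\eps^{2r}\ge1$.
Define an $N^K\times N^K$ matrix by
\begin{equation*}
M_{T,T'}=\prod_{s=1}^K\bigg(
\frac{\ip{\bs{f}_T,\bs{a}_{j_s'}}}{\ip{\bs{f}_T,\bs{a}_{j_s}}}\bigg)^{r}.
\end{equation*}
By (\ref{eq:nsp}), each ratio with $j_s'\ne j_s$ has modulus at most
$\gamma_K/(1-\gamma_K)\le\eps$. So $\bs{M}$ has unit diagonal, and each
row has squared norm at most $(1+N\eps^{2r})^K\le(2N\eps^{2r})^K$. The
trace inequality used in Lemma~\ref{lem:lower} gives
$\rank\bs{M}\ge(2\eps^{2r})^{-K}$.

After rescaling the rows, each column of $\bs{M}$ is a homogeneous
polynomial of degree $Kr$ in $\bs{f}_T\in\R^m$. Hence
$\rank\bs{M}\le(e(1+m/(Kr)))^{Kr}$. Comparing the two bounds,
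\begin{equation*}
m\ge Kr\Big(\frac1{2e\eps^2}-1\Big)\ge\frac{Kr}{9\eps^2},
\end{equation*}
and $r\ge\log N/(4\log(1/\eps))$.
\end{proof}

\end{document}
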